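\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PM}{\mathcal{P}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sh}{sh}

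\begin{document}

\title{Shrinking targets for the earthquake flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the shrinking target problem for Thurston's earthquake flow over the moduli space of closed surfaces of genus $g\ge2$, for neighborhoods of infinity and for metric balls, in both continuous and discrete time. In each of the four cases an explicit integral or series decides whether almost every path or almost no path hits the targets. At integer times, cusp excursions obey a logarithm law. In continuous time they obey a square root law: from every initial surface, the earthquake path in almost every direction reaches distance $T^{1/2+o(1)}$ by time $T$. These excursions had been studied by Fu \cite{Fu} for the once-punctured torus. The proofs carry the method of Kelmer \cite{Kelmer} and of Dowdall and Work \cite{DW} across Mirzakhani's measurable conjugacy.
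\end{abstract}

\section{Introduction}

Let $(\varphi_t)$ be a flow that preserves a probability measure, and let $(B_t)_{t\ge0}$ be a decreasing family of sets, called targets. The orbit of $x$ \emph{hits the targets in continuous time} if $\varphi_t(x)\in B_t$ for an unbounded set of real $t$, and \emph{in discrete time} if this happens for infinitely many integers $t$. The \emph{shrinking target problem} is to decide from the size of the targets whether a typical orbit hits them. For neighborhoods of a cusp the answer usually leads to a logarithm law. It is usually also the same for the two kinds of time, because a flow of bounded speed cannot go far between consecutive integers. We solve the problem for a classical flow for which the two answers are very different.

\paragraph{The earthquake flow.}
Fix a closed oriented surface of genus $g\ge2$. Let $\T$ be its Teichm\"uller space, $\M=\T/\Mod$ its moduli space, and $\ML$ its space of measured laminations, equipped with the Thurston measure $\mu_\Th$. Write $\ell_X(\lambda)$ for the length of $\lambda\in\ML$ on the hyperbolic surface $X\in\T$. The \emph{earthquake} $E_\lambda X$ is obtained by shearing $X$ along the leaves of $\lambda$; for a weighted simple closed curve it is a Fenchel--Nielsen twist. Given a pair $(X,\lambda)$, we write
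\[X_t=E_{t\lambda}X.\]
The \emph{earthquake flow} $(X,\lambda)\mapsto(X_t,\lambda)$ acts on
\[\PM=\{(X,\lambda)\in\T\times\ML\mid \ell_X(\lambda)=1\}/\Mod.\]
It preserves a natural Lebesgue class probability measure $\nu$, which Mirzakhani \cite{Mir} proved to be ergodic.

\paragraph{Shrinking targets.}
Let $\sys(X)$ be the length of a shortest closed geodesic on $X$, and call
\[h(X)=\log(1/\sys(X))\]
the \emph{depth} of $X$. For fixed $Y\in\M$, the Teichm\"uller distance in moduli space satisfies $d_\M(X,Y)=\frac12h(X)+O(1)$ \cite{Minsky}. Our main theorem determines how deep a typical earthquake path goes.

\begin{theorem}\label{thm:cusp}
Let $D\colon[0,\infty)\to(0,\infty)$ be nondecreasing. For $\mu_\Th$--almost every $\lambda\in\ML$ and \emph{every} $X\in\T$, the set $\{t\ge0\mid h(X_t)>D(t)\}$ is
\begin{enumerate}
\item bounded if $\int_0^\infty D(t)^{-2}\,dt<\infty$, and
\item unbounded if $\int_0^\infty D(t)^{-2}\,dt=\infty$.
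\end{enumerate}
\end{theorem}

At integer times the threshold is exponentially smaller.

\begin{theorem}\label{thm:discrete}
Let $D$ be as above. For $\nu$--almost every $(X,\lambda)\in\PM$, the set $\{n\in\N\mid h(X_n)>D(n)\}$ is
\begin{enumerate}
\item finite if $\sum_n e^{-D(n)}/D(n)<\infty$, and
\item infinite if $\sum_n e^{-D(n)}/D(n)=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs explain the gap as follows. The region $\{h>D\}$ has measure comparable to $e^{-D}/D$, but a visit to it lasts only for a time of order $De^{-D}$. Visits therefore occur with frequency about $D^{-2}$, and nearly all of them fall between two consecutive integers.
\end{remark}

We also obtain sharp criteria for approaching a given surface.

\begin{theorem}\label{thm:balls}
Fix $Y\in\M$ and a nonincreasing function $r\colon[0,\infty)\to(0,\infty)$. For $\nu$--almost every $(X,\lambda)\in\PM$:
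\begin{enumerate}
\item the set $\{t\ge0\mid d_\M(X_t,Y)<r(t)\}$ is unbounded if and only if $\int_0^\infty r(t)^{6g-7}\,dt=\infty$;
\item the set $\{n\in\N\mid d_\M(X_n,Y)<r(n)\}$ is infinite if and only if $\sum_n r(n)^{6g-6}=\infty$.
\end{enumerate}
\end{theorem}

\paragraph{Logarithm laws.}
These criteria give the growth exponents of a typical path. For cusp excursions we show in addition that the extreme rate is attained on every large time scale, so that the exponents are true limits.

\begin{theorem}\label{thm:loglaw}
\leavevmode
\begin{enumerate}
\item For $\mu_\Th$--almost every $\lambda\in\ML$ and every $X\in\T$,
\[\lim_{T\to\infty}\frac{\log\max_{0\le t\le T}h(X_t)}{\log T}=\frac12.\]
\item For $\nu$--almost every $(X,\lambda)\in\PM$,
\[\lim_{N\to\infty}\frac{\max_{1\le n\le N}h(X_n)}{\log N}=1.\]
\item For each $Y\in\M$ and $\nu$--almost every $(X,\lambda)\in\PM$,
\[\limsup_{t\to\infty}\frac{-\log d_\M(X_t,Y)}{\log t}=\frac1{6g-7},\qquad
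\limsup_{n\to\infty}\frac{-\log d_\M(X_n,Y)}{\log n}=\frac1{6g-6}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
A Teichm\"uller horocycle travels a distance of at most $\log(1+T)$ in time $T$. So in every genus a typical earthquake path goes much farther into the cusp than any horocycle, although the two flows are measurably conjugate. In (3) we prove only the classical form of the law, with a limit superior.
\end{remark}

\paragraph{Historical Context.}
Sullivan \cite{Sullivan} found the integral test and the logarithm law for cusp excursions of geodesics in hyperbolic manifolds. Kleinbock and Margulis \cite{KM} treated homogeneous spaces, Masur \cite{Masur} proved the logarithm law for Teichm\"uller geodesics, and Maucourant \cite{Mau} found the test for shrinking balls in hyperbolic manifolds. For unipotent flows and the Teichm\"uller horocycle flow, see \cite{AM,Athreya,Kelmer,KY}.

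Much less was known for earthquakes. Minsky and Weiss \cite{MW} proved quantitative nondivergence, which bounds the proportion of time spent in the cusp. Fu \cite{Fu} estimated the systole along earthquake paths on the once-punctured torus, using explicit coordinates, and found that it behaves differently from the systole along horocycles. Arana-Herrera and Wright \cite{AHW} describe this one-dimensional result as the only dynamical difference between the two flows known before their work. To our knowledge, neither a sharp hitting criterion nor any of the exponents in Theorem~\ref{thm:loglaw} was known in genus $g\ge2$. Two obstacles stand in the way of the usual arguments. The flow is not exponentially mixing \cite{Bonnafoux}, and Mirzakhani's conjugacy to the horocycle flow has no continuous extension and does not even send bounded sets to bounded sets \cite{Mir,CF}.

Our starting point is the work of Dowdall and Work \cite{DW}, who adapted Kelmer's method \cite{Kelmer} to the Teichm\"uller geodesic flow. Their key idea is that the spectral gap for $\SL(2,\R)$ bounds the correlation of two rotation invariant sets in terms of their measures alone. This yields quasi-independence and an effective mean ergodic theorem, and the latter turns limits superior into limits. No regularity transverse to the group orbits is needed, so the estimate survives a conjugacy that is only measurable.

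It does not apply directly here. Our targets are not rotation invariant, and the decay it gives along the earthquake flow is not summable. We therefore thicken a cusp target along the stretch and earthquake flows until it fills a definite part of a rotation invariant set. For balls we use the same thickening along the stretch flow, together with a theorem of Scarinci and Schlenker \cite{SS} that reduces correlations to lattice point counting. A separate argument in hyperbolic geometry passes from almost every initial surface to every initial surface. The use of geodesic excursions to produce horocycle excursions is familiar from \cite{Athreya}, and the use of counting to prove quasi-independence goes back to \cite{Sullivan}.

\paragraph{Outline.}
Background is collected in \S\ref{sec:prelims}, which ends with two geometric estimates, on flat cylinders (\S\ref{sec:cylinders}) and on the volume of the earthquake map (\S\ref{sec:volume}). The effective mean ergodic theorem is proved in \S\ref{sec:mean} and quasi-independence in \S\ref{sec:quasi}. We deduce Theorems~\ref{thm:discrete} and~\ref{thm:balls} in \S\ref{sec:hit} and complete the proof of Theorem~\ref{thm:cusp} in \S\ref{sec:every}. Theorem~\ref{thm:loglaw} is proved in \S\ref{sec:loglaws}.

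\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Set $\kappa=6g-6=\dim_\R\M$. We write $A\ll B$ if $A\le cB$ for a constant $c$, and $A\asymp B$ if $A\ll B\ll A$. Constants may depend on the genus and on any subscripts. In $G=\SL(2,\R)$ we use the elements
\[a_s=\begin{pmatrix}e^s&0\\0&e^{-s}\end{pmatrix},\qquad u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad\text{which satisfy}\quad a_su_t=u_{e^{2s}t}\,a_s.\]

\subsection{Teichm\"uller space and its measures}
Besides the Teichm\"uller metric $d_\T$ we use Thurston's metric
\[d_\Th(X,X')=\log\sup_\gamma\frac{\ell_{X'}(\gamma)}{\ell_X(\gamma)},\]
where $\gamma$ runs over simple closed curves. It is an asymmetric Finsler metric \cite{Thurston}, and so is locally bi-Lipschitz to $d_\T$. The lattice point theorem of Rafi and Souto \cite{RS} gives
\begin{equation}\label{eq:count}
\#\{\phi\in\Mod\mid d_\Th(X,\phi X)\le R\}\ll_X e^{\kappa R}\qquad(R\ge0).
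\end{equation}

Let $\vol$ be the Weil--Petersson volume. Define a measure $\nu_X$ on $\{\lambda\mid\ell_X(\lambda)=1\}$ by the polar decomposition
\begin{equation}\label{eq:polar}
d\mu_\Th(t\lambda)=t^{\kappa-1}\,dt\,d\nu_X(\lambda).
\end{equation}
Then $d\nu_X\,d\!\vol(X)$ descends to a finite measure on $\PM$, whose normalization is $\nu$. For $Y\in\M$ put
\[B_Y(r)=\{(X,\lambda)\in\PM\mid d_\M(X,Y)<r\}.\]

\begin{lemma}\label{lem:measures}
For small $r,\epsilon>0$ we have $\nu(B_Y(r))\asymp_Y r^\kappa$ and $\nu\{\sys<\epsilon\}\ll\epsilon/\log(1/\epsilon)$.
\end{lemma}
\begin{proof}
The projection of $\nu$ to $\M$ has density proportional to $\mu_\Th\{\ell_X\le1\}$ with respect to $\vol$. This function is continuous and positive, which gives the first claim. Arana-Herrera and Athreya \cite{AHA} proved that, for a small fixed $\epsilon_0$,
\[\mu_\Th\{\ell_X\le1\}\ll\prod_{\gamma\,:\,\ell_X(\gamma)\le\epsilon_0}\frac1{\ell_X(\gamma)\abs{\log\ell_X(\gamma)}}.\]
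Every $X$ has a pants decomposition of bounded length that contains these short curves. Thus $\M$ is covered by finitely many Fenchel--Nielsen regions $\{0\le\tau_i\le\ell_i\le L\}$, on which $\vol$ is a multiple of $\prod d\ell_i\,d\tau_i$. Integrating gives $\nu\{\sys<\epsilon\}\ll\int_0^\epsilon d\ell/\abs{\log\ell}$.
\end{proof}

\subsection{Earthquakes}
We use the following facts from \cite{Ker1,Ker2}. The function $X\mapsto\ell_X(\lambda)$ is real analytic, and its derivatives of all orders depend continuously on $\lambda$. Up to normalization, $E_{t\lambda}$ is its Hamiltonian flow, so $E_{t\lambda}$ preserves both $\vol$ and the length of $\lambda$. The velocity of the path $X_t$ is continuous in $(X,\lambda)$ and vanishes only when $\lambda=0$. Hence for each compact $\mathcal K\subset\T$ there is $0<t_0<1$ with
\begin{equation}\label{eq:speed}
d_\T(X,X_t)\asymp_{\mathcal K}\abs t\qquad(X\in\mathcal K,\ \ell_X(\lambda)=1,\ \abs t\le t_0).
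\end{equation}
For a simple closed curve $\gamma$, the function $t\mapsto\ell_{X_t}(\gamma)$ is convex, and
\begin{equation}\label{eq:cos}
\frac d{dt}\ell_{X_t}(\gamma)=\int_\gamma\cos\theta\,d\lambda,\qquad\text{so}\qquad\abs{\frac d{dt}\ell_{X_t}(\gamma)}\le i(\lambda,\gamma).
\end{equation}
Here $\theta\in(0,\pi)$ is the angle from $\gamma$ to a leaf of $\lambda$, and $i$ is the intersection number. Finally, by the collar lemma, a geodesic $\gamma$ of length less than $e^{-D}$, where $D>0$, has a collar of width at least $D$ on each side. In that case
\begin{equation}\label{eq:collar}
i(\lambda,\gamma)\le\ell_X(\lambda)/(2D).
\end{equation}

\subsection{Mirzakhani's conjugacy}
A measured lamination is \emph{maximal} if its complement consists of $4g-4$ ideal triangles. Almost every $\lambda$ is maximal. Each of the $12g-12$ spikes of these triangles is foliated by horocyclic arcs, indexed by their distance $d\ge0$ from the unfoliated central region of the triangle. The arc with index $d$ has length $e^{-d}$. The arcs extend across $\lambda$ to Thurston's \emph{horocyclic foliation} $F_\lambda(X)$, whose transverse measure is length along $\lambda$.

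\begin{theorem}[Mirzakhani \cite{Mir}; see also \cite{Wright}]
For maximal $\lambda$, send $(X,\lambda)$ to the quadratic differential with horizontal foliation $\lambda$ and vertical foliation $F_\lambda(X)$. This map is an isomorphism of measure spaces from $(\PM,\nu)$ to the principal stratum of unit area quadratic differentials with its Masur--Veech probability measure. It conjugates the earthquake flow to the flow $u_t$.
\end{theorem}

We choose between left and right earthquakes so that the sign here is correct; reversing the orientation of the surface gives our results for the other choice. From now on we identify the two spaces. Thus $G$ acts measurably on $(\PM,\nu)$, and $u_t$ is the earthquake flow. The action is ergodic, so $u_1$ and $a_1$ are ergodic by the Howe--Moore theorem.

We have $a_s(X,\lambda)=(X^s,e^{-s}\lambda)$, where $F_\lambda(X^s)=e^sF_\lambda(X)$. The path $X^s$ is a stretch line, so $d_\Th(X,X^s)=s$ for $s\ge0$ \cite{Thurston}. Consequently, for each $Y$ there is $0<c_Y<1$ such that, for small $r$ and up to a null set,
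\begin{equation}\label{eq:stretch}
a_sB_Y(r)\subset B_Y(2r)\qquad(0\le s\le c_Yr).
\end{equation}
The commutation relation gives, for all measurable $A,B\subset\PM$,
\begin{equation}\label{eq:dilate}
\nu(A\cap u_{-t}B)=\nu\big(a_sA\cap u_{-e^{2s}t}\,a_sB\big).
\end{equation}

Let $L$ be the infinitesimal generator of the action of $\SO(2)$ on $L^2(\nu)$, and set $\mathcal S(f)=\norm f_2+\norm{L^3f}_2$. The action of $G$ has a spectral gap \cite{AR,AG}. Ratner's bound on matrix coefficients \cite{Ratner,Matheus} and the Cartan decomposition then give the following.

\begin{theorem}\label{thm:gap}
There is $0<\sigma<1$ such that for all $M\in G$ and all real $f_1,f_2$ with $\mathcal S(f_i)<\infty$,
\[\abs{\int (f_1\circ M)f_2\,d\nu-\int f_1\,d\nu\int f_2\,d\nu}\ll\norm M^{-\sigma}\mathcal S(f_1)\mathcal S(f_2).\]
\end{theorem}

Call a set \emph{spherical} if it is $\SO(2)$--invariant. For spherical $A,B$ we get the estimate on which \cite{DW} is based:
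\begin{equation}\label{eq:spherical}
\nu(A\cap M^{-1}B)\ll\nu(A)\nu(B)+\norm M^{-\sigma}\sqrt{\nu(A)\nu(B)}.
\end{equation}

\subsection{Cylinders and short geodesics}\label{sec:cylinders}
Call a maximal flat cylinder of a unit area differential \emph{large} if its area exceeds $1/2$. Its core curve has a holonomy vector $\pm(x,y)$. Two distinct large cylinders must overlap, so a core curve of one crosses the other, and the product of their circumferences exceeds $1/2$. Hence at most one large cylinder has holonomy in the closed disk $\mathbb D$ of radius $1/2$.

For an even function $\psi$ on $\R^2$, let $\widehat\psi(\xi)$ be the sum of $\psi$ over the holonomies of the large cylinders of $\xi\in\PM$, with one term for each cylinder. Then $\widehat{\psi\circ M}=\widehat\psi\circ M$ for $M\in G$. As in Veech's formula \cite{Veech}, the functional $\psi\mapsto\int\widehat\psi\,d\nu$ defines a $G$--invariant measure on $\R^2\setminus\{0\}$. It is finite on $\mathbb D$, so it equals $c_0$ times Lebesgue measure. We have $c_0>0$, because every small perturbation of a one-cylinder differential has a large cylinder. For $\psi$ supported in $\mathbb D$ the sum has at most one nonzero term, and therefore
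\begin{equation}\label{eq:SV}
\int\widehat\psi\,d\nu=c_0\int\psi,\qquad\big\Vert\widehat\psi\big\Vert_2^2=c_0\norm\psi_2^2.
\end{equation}
For $\Omega=-\Omega\subset\mathbb D$, let $Z(\Omega)\subset\PM$ be the set of points having a large cylinder with holonomy in $\Omega$. It has measure $c_0\operatorname{area}(\Omega)$. When $\Omega$ is the disk of radius $\rho\le1/2$ we write $Z_\rho$. This set is spherical and has measure $\asymp\rho^2$.

\begin{lemma}\label{lem:cylinder}
There is $D_0\ge10$ with the following property. Suppose that $D\ge D_0$, that $\lambda$ is maximal, and that $(X,\lambda)\in\PM$ has a large cylinder whose holonomy satisfies
\[\abs x\le\tfrac12e^{-D},\qquad0<\abs y\le\tfrac1{8D}.\]
Then $h(X)>D$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the core curve, so that $i(\lambda,\gamma)=\abs y$. At time $t=-x/y$ the core curve is vertical, and the cylinder has width $w>1/(2\abs y)\ge4D$. Thus $F_\lambda(X_t)$ contains an open annulus of nonsingular closed leaves isotopic to $\gamma$, of transverse measure $w$.

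Suppose the middle leaf of this annulus crosses a spike in the arc of index $d$. The arc of index $0$ lies on a singular leaf, so $d\ge w/2$. The arcs with index in $(d-w/2,d+w/2)$ lie on distinct leaves of the annulus, so two crossings of the same spike by the middle leaf have indices at least $w/2$ apart. The leaf meets $\lambda$ in a set of length zero \cite{BS}, and its length is therefore the sum of the lengths of its horocyclic arcs. Hence
\[\ell_{X_t}(\gamma)\le(12g-12)\sum_{k\ge1}e^{-kw/2}\ll e^{-2D}.\]
By \eqref{eq:cos}, $\ell_X(\gamma)\le\ell_{X_t}(\gamma)+\abs x$. This is less than $e^{-D}$ once $D_0$ is large.
\end{proof}

For $D\ge D_0$ we write $\epsilon=e^{-D}$ and $\delta=1/(8D)$, so that $\epsilon\le\delta$, and we set
\[C_D=Z\big(\{\abs x\le\epsilon/2,\ \delta/2\le\abs y\le\delta\}\big).\]
By the lemma, $C_D\subset\{h>D\}$ up to a null set, and $\nu(C_D)\asymp\epsilon\delta$.

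\subsection{The volume of the earthquake map}\label{sec:volume}
The next estimate is needed only for ball targets. It is a consequence of the following results and may be known to experts.
\begin{itemize}
\item[(a)] Let $\Theta(X,\lambda)\in T_X^*\T$ be the differential at $X$ of the length function of $\lambda$. Then $\Theta\colon\T\times\ML\to T^*\T$ is a homeomorphism. If $\mathcal E(X,\lambda)=(E_\lambda^{-1}X,E_\lambda X)$, then $\mathcal E\circ\Theta^{-1}\colon T^*\T\to\T\times\T$ is a $C^1$ diffeomorphism that pulls the difference of the two Weil--Petersson forms back to a nonzero constant multiple of the canonical symplectic form (Scarinci--Schlenker \cite{SS}).
\item[(b)] Up to a null set, $\ML$ is covered by finitely many train track charts. Each is an open convex cone in a vector space $V$ with Thurston's symplectic form $\omega$, and $\mu_\Th$ is a Lebesgue measure there. Every $\ell_X$ is convex in such a chart (Mirzakhani \cite[Appendix A]{MirThesis}).
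\item[(c)] If $\lambda$ is a maximal lamination in the chart, the shear coordinates $\sh_\lambda\colon\T\to V$ are real analytic, and the derivative of $\ell_X$ at $\lambda$ in the direction $v$ is $\omega(v,\sh_\lambda(X))$ (Bonahon \cite{Bon1,Bon2}). Moreover, $\sh_\lambda^*\omega$ is a fixed nonzero multiple of the Weil--Petersson form (S\"ozen--Bonahon \cite{SB}).
\end{itemize}

\begin{proposition}\label{prop:volume}
For every Borel set $W\subset\T\times\T$,
\[(\vol\times\mu_\Th)\{(X,\lambda)\mid(X,E_\lambda X)\in W\}\ll(\vol\times\vol)(W).\]
\end{proposition}
\begin{proof}
Fix $X$, a closed coordinate ball $U$ around $X$, and a train track chart. We first differentiate $\Theta(X,\cdot)$. The function $\lambda\mapsto\int_U\ell_{X'}(\lambda)\,dX'$ is convex, so by Alexandrov's theorem it has a second order expansion at almost every $\lambda$. Take such a $\lambda$ that is also maximal. For small $v\in V$ put
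\[R_v(X')=\ell_{X'}(\lambda+v)-\ell_{X'}(\lambda)-\omega(v,\sh_\lambda(X')).\]
By (b) and (c) we have $R_v\ge0$, and the expansion gives $\norm{R_v}_{L^1(U)}=O(\abs v^2)$. For each $k$ the functions $R_v$ are bounded in $C^k(U)$, uniformly in $v$. The Gagliardo--Nirenberg inequality states that
\[\norm{R_v}_{C^1(U)}\ll_{U,k}\norm{R_v}_{L^1(U)}^{1-\alpha}\norm{R_v}_{C^k(U)}^{\alpha},\qquad\alpha=\frac{\kappa+1}{\kappa+k}.\]
Choosing $k$ with $\alpha\le1/4$ gives $\norm{R_v}_{C^1(U)}=O(\abs v^{3/2})$. Hence $\Theta(X,\cdot)$ is differentiable at $\lambda$, with derivative $v\mapsto\omega(v,d_X\!\sh_\lambda(\cdot))$.

Give $T_X^*\T$ the Lebesgue measure dual to $\vol$. By (c), the Jacobian of this derivative is a positive constant that depends at most on the chart. An injective map that is differentiable almost everywhere sends a set to one whose measure is at least the integral of the Jacobian. Integrating over $X$, we find that $(\vol\times\mu_\Th)(A)$ is at most a constant times the Liouville measure of $\Theta(A)$, for every Borel set $A$. By (a),
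\[(\vol\times\mu_\Th)(\mathcal E^{-1}W)\ll(\vol\times\vol)(W).\]
Finally, $(X,E_\lambda X)=\mathcal E(E_{\lambda/2}X,\lambda/2)$, and the bijection $(X,\lambda)\mapsto(E_{\lambda/2}X,\lambda/2)$ scales $\vol\times\mu_\Th$ by the constant $2^{-\kappa}$.
\end{proof}

\section{Shrinking targets}

\subsection{Effective mean ergodic theorem}\label{sec:mean}
An orbit crosses $C_D$ in time about $\epsilon/\delta$. Functions supported there have large rotational derivatives, and a direct use of Theorem~\ref{thm:gap} would lose a power of $\epsilon$. They can, however, be chosen to vary slowly along the stretch flow, and this is enough.

\begin{theorem}\label{thm:mean}
For each $D\ge D_0$ there is a function $f_D\ge0$ with integral $1$ that vanishes outside $C_D$ and satisfies, for all $N\ge2$,
\[\norm{\frac1N\sum_{n=1}^Nf_D\circ u_n-1}_2^2\ll\frac{D^2}{N^\sigma}+\frac{De^D\log N}N.\]
\end{theorem}
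\begin{proof}
Fix nonzero smooth even functions $\varphi,\chi\ge0$ on $\R$, supported in $\{\abs x\le1/2\}$ and $\{1/2\le\abs y\le1\}$ respectively. Let
\[\psi(x,y)=\varphi(x/\epsilon)\chi(y/\delta),\qquad\Psi(x,y)=\frac\epsilon\delta\,\varphi(x/\delta)\chi(y/\delta).\]
By \eqref{eq:SV}, $\widehat\psi$ and $\widehat\Psi$ have the same integral $m\asymp\epsilon\delta$. Put $f_D=\widehat\psi/m$ and $f=\widehat\psi-m$.

We start with the continuous average. The functions $\psi$ and $\Psi$ have the same integral on each horizontal line. So
\[\zeta(x,y)=\frac1y\int_{-\infty}^x(\psi-\Psi)(x',y)\,dx'\]
is even, is supported in $[-\delta,\delta]^2$, and satisfies $\abs\zeta\ll\epsilon/\delta$. Thus $\Vert\widehat\zeta\Vert_2\ll\epsilon$. Since $y\partial_x$ generates $u_t$,
\[\int_0^N(\widehat\psi-\widehat\Psi)\circ u_t\,dt=\widehat\zeta\circ u_N-\widehat\zeta.\]
The function $\Psi$ is $\epsilon/\delta$ times the dilate by $\delta$ of a fixed smooth function, so $\mathcal S(\widehat\Psi)\ll\epsilon$ by \eqref{eq:SV}. Applying Theorem~\ref{thm:gap} to $\widehat\Psi$, with $\norm{u_t}\asymp1+\abs t$, we obtain
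\begin{equation}\label{eq:contavg}
\norm{\int_0^Nf\circ u_t\,dt}_2^2\ll\epsilon^2N^{2-\sigma}.
\end{equation}

Now let $c(t)=\langle f\circ u_t,f\rangle$, so that $\abs{c(t)}\le\norm f_2^2\ll m$. The map $s\mapsto f\circ a_s$ is differentiable in $L^2(\nu)$. Its derivative at $0$ is the transform of $x\partial_x\psi-y\partial_y\psi$, whose squared norm is also $\ll m$. Differentiating the identity
\[c(e^{2s}t)=\langle(f\circ a_s)\circ u_t,\,f\circ a_s\rangle\]
at $s=0$ gives $\abs{c'(t)}\ll m/\abs t$ for $t\ne0$. The function $k(t)=(N-\abs t)c(t)$ therefore satisfies $\abs{k(t)}\ll Nm$ and $\abs{k'(t)}\ll Nm/\abs t$ for $0<\abs t\le N$. Comparing sum and integral on each unit interval yields
\[\norm{\sum_{n=1}^Nf\circ u_n}_2^2=\sum_{\abs n\le N}k(n)=\int_{-N}^Nk(t)\,dt+O(mN\log N).\]
The integral on the right is the left side of \eqref{eq:contavg}. Divide by $(Nm)^2$ to finish.
\end{proof}

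\subsection{Quasi-independence}\label{sec:quasi}
For the sharp criteria, upper bounds on correlations will suffice. We use them through two standard lemmas.

\begin{lemma}\label{lem:zeroone}
Let $(B_t)$ be a decreasing family of open subsets of $\PM$. The set of points whose orbits hit the targets in continuous time has measure $0$ or $1$, and the same is true in discrete time.
\end{lemma}
\begin{proof}
Either set $H$ is a $G_\delta$. If $u_t\xi\in B_t$, then $u_{t-1}(u_1\xi)\in B_{t-1}$. Thus $u_1H\subset H$, and $u_1$ is ergodic.
\end{proof}

\begin{lemma}\label{lem:BC}
Let $S_j\ge0$ be functions in $L^2(\nu)$, indexed by a subset of $\N$, whose integrals $m_j$ satisfy $\sum m_j=\infty$. Suppose that, with constants independent of $i$ and $j$,
\[\int S_j^2\,d\nu\ll m_j+m_j^2,\qquad
\int S_iS_j\,d\nu\ll m_im_j+e^{-\sigma(j-i)}\sqrt{m_im_j}\quad(i\le j-2).\]
Then on a set of positive measure infinitely many $S_j$ are nonzero.
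\end{lemma}
\begin{proof}
Let $\Sigma_J=\sum_{j\le J}S_j$ and $M_J=\sum_{j\le J}m_j$. Using $2S_jS_{j+1}\le S_j^2+S_{j+1}^2$ and $2\sqrt{m_im_j}\le m_i+m_j$, we get $\int\Sigma_J^2\,d\nu\ll M_J+M_J^2$. By the Paley--Zygmund inequality, $\nu\{\Sigma_J\ge M_J/2\}$ is bounded below for large $J$. The points lying in infinitely many of these sets form a set of positive measure, and $\sum_jS_j=\infty$ there.
\end{proof}

The cusp targets inherit quasi-independence from the spherical sets $Z_\rho$.

\begin{proposition}\label{prop:cusp}
Let $D_1,D_2\ge D_0$, with associated parameters $\epsilon_k,\delta_k$. For all $n\ge1$,
\[\nu(C_{D_1}\cap u_{-n}C_{D_2})\ll\epsilon_1\epsilon_2\big(\delta_1\delta_2+n^{-\sigma}\big).\]
\end{proposition}
\begin{proof}
Let $C_k'=Z(\{\abs x\le\epsilon_k,\ \delta_k/4\le\abs y\le\delta_k\})$ and $p(t)=\nu(C_1'\cap u_{-t}C_2')$. We have $a_sC_{D_k}\subset C_k'$ for $0\le s\le\log2$. By \eqref{eq:dilate},
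\[\nu(C_{D_1}\cap u_{-n}C_{D_2})\le\frac1n\int_n^{2n}p(t)\,dt.\]

Next let $F_k=\int_0^1\one_{C_k'}\circ u_\tau\,d\tau$. If $u_\tau\xi\in C_k'$ with $0\le\tau\le1$, then $\xi$ has a large cylinder with $\abs{x+\tau y}\le\epsilon_k$ and $\delta_k/4\le\abs y\le\delta_k$. This cylinder has circumference at most $3\delta_k$, so it does not depend on $\tau$. It confines $\tau$ to an interval of length at most $8\epsilon_k/\delta_k$. Therefore
\[F_k\le\frac{8\epsilon_k}{\delta_k}\,\one_{Z_{3\delta_k}}.\]
Since $\langle F_1,F_2\circ u_t\rangle=\int_0^1\int_0^1p(t+\tau'-\tau)\,d\tau\,d\tau'$, estimate \eqref{eq:spherical} gives
\[\int_n^{2n}p(t)\,dt\le\int_{n-1}^{2n+1}\langle F_1,F_2\circ u_t\rangle\,dt
\ll n\,\frac{\epsilon_1\epsilon_2}{\delta_1\delta_2}\big(\delta_1^2\delta_2^2+\delta_1\delta_2n^{-\sigma}\big).\qedhere\]
\end{proof}

For balls, Proposition~\ref{prop:volume} takes the place of \eqref{eq:spherical}.

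\begin{proposition}\label{prop:balls}
Fix $Y\in\M$ and put $p_{r,r'}(t)=\nu(B_Y(r)\cap u_{-t}B_Y(r'))$. There is $r_0>0$ such that for all $0<r'\le r\le r_0$ and $N\ge1$,
\begin{align}
\int_N^{2N}p_{r,r'}(t)\,dt&\ll_Y N(rr')^\kappa,\label{eq:long}\\
\int_0^1p_{r,r}(t)\,dt&\ll_Y r^{\kappa+1},\label{eq:short}\\
\sum_{N\le n<2N}p_{r,r'}(n)&\ll_Y(N+1/r')(rr')^\kappa.\label{eq:integer}
\end{align}
\end{proposition}
\begin{proof}
Lift $Y$ to $\T$, and let $U_r\subset\T$ be the Teichm\"uller ball of radius $r\le1$ about it. Take $t_0$ from \eqref{eq:speed} for $\mathcal K=\overline{U_1}$. After decreasing $t_0$ and choosing $r_0$ small, a path with $X\in U_{r_0}$ and $\ell_X(\lambda)=1$ meets no other $\Mod$--translate of $U_{r_0}$ during $[0,t_0]$. All constants below may depend on $Y$.

We prove \eqref{eq:long} for all real $N\ge t_0$ and all $r,r'\le1$. By \eqref{eq:polar},
\[\int_N^{2N}p_{r,r'}(t)\,dt\ll N^{1-\kappa}\sum_{\phi\in\Mod}(\vol\times\mu_\Th)\big\{X\in U_r,\ \ell_X(\lambda)\le2N,\ E_\lambda X\in\phi U_{r'}\big\}.\]
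By Proposition~\ref{prop:volume}, each term is $\ll(rr')^\kappa$. Compactness gives $i(\lambda,\gamma)\ll\ell_X(\lambda)\ell_X(\gamma)$ for $X\in U_1$. So \eqref{eq:cos} shows that $\ell_{E_\lambda X}(\gamma)\ll N\ell_X(\gamma)$ for all $\gamma$ whenever $\ell_X(\lambda)\le2N$. A nonzero term therefore has $d_\Th(Y,\phi Y)\le\log N+O(1)$. By \eqref{eq:count} there are $\ll N^\kappa$ such terms, which proves \eqref{eq:long}.

By \eqref{eq:speed} and the choice of $t_0$, an orbit starting in $B_Y(r)$ spends time $\ll r$ in $B_Y(r)$ during $[0,t_0]$. This interval contributes $\ll r^{\kappa+1}$ to \eqref{eq:short}. The interval $[t_0,1]$ contributes $\ll r^{2\kappa}$ by the previous paragraph.

Finally, \eqref{eq:stretch} and \eqref{eq:dilate} give $p_{r,r'}(n)\le p_{2r,2r'}(t)$ for every $t\in[n,n(1+c_Yr')]$. For $N\le n<2N$ these intervals lie in $[N,4N]$, have length at least $c_Yr'N$, and cover each point $\ll1+r'N$ times. Averaging over each interval and summing, we get
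\[\sum_{N\le n<2N}p_{r,r'}(n)\ll\frac{1+r'N}{r'N}\int_N^{4N}p_{2r,2r'}(t)\,dt.\]
Now \eqref{eq:integer} follows from \eqref{eq:long}.
\end{proof}

\subsection{Hitting the targets}\label{sec:hit}
Write $I_j=[2^j,2^{j+1})$. If $i\le j-2$, the difference of a time in $I_j$ and a time in $I_i$ lies in $[2^{j-1},2^{j+1})$.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Part (1) follows from Lemma~\ref{lem:measures} and the Borel--Cantelli lemma.

For (2), put $R_j=D(2^{j+1})$. By monotonicity, $\sum_j2^je^{-R_j}/R_j=\infty$. The indices with $R_j>j$ contribute a finite amount, and we discard them. We then replace $R_j$ by $\max\{R_j,j/2\}$. The series still diverges, because $2^je^{-j/2}/j\to\infty$. After discarding finitely many more indices we have $R_j\ge D_0$. Let $\epsilon_j=e^{-R_j}$ and $\delta_j=1/(8R_j)\asymp1/j$, and set
\[S_j=\sum_{n\in I_j}\one_{C_{R_j}}\circ u_n,\qquad m_j=\int S_j\,d\nu\asymp2^j\epsilon_j\delta_j.\]
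For $i\le j$ we have $2^{-\sigma j}\ll\delta_i\delta_j$. So Proposition~\ref{prop:cusp} gives
\[\int S_j^2\,d\nu\ll m_j+4^j\epsilon_j^2(\delta_j^2+2^{-\sigma j})\ll m_j+m_j^2,\]
and $\int S_iS_j\,d\nu\ll m_im_j$ for $i\le j-2$. Where $S_j\neq0$, some $n\in I_j$ has $h(X_n)>R_j\ge D(n)$. Lemmas~\ref{lem:BC} and~\ref{lem:zeroone} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
Constants may depend on $Y$. If the series in (2) converges, apply Lemma~\ref{lem:measures} and the Borel--Cantelli lemma. Suppose the integral in (1) converges. By \eqref{eq:speed}, for large $n$ an orbit that meets $B_Y(r(n))$ during $[n,n+1]$ spends time $\gg r(n)$ in $B_Y(2r(n))$ during $[n-1,n+2]$. By Markov's inequality this event has measure $\ll r(n)^{\kappa-1}$, and the Borel--Cantelli lemma applies again.

For the divergent cases put $\rho_j=\min\{r_0,r(2^{j+1})\}$. Then $\sum2^j\rho_j^{\kappa-1}=\infty$ in case (1), and $\sum2^j\rho_j^\kappa=\infty$ in case (2). Since $\kappa\ge6$, we may discard the indices with $\rho_j<2^{-j/2}$.

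In case (1) let $S_j=\rho_j^{-1}\int_{I_j}\one_{B_Y(\rho_j)}\circ u_t\,dt$, which has integral $m_j\asymp2^j\rho_j^{\kappa-1}$. By \eqref{eq:short} and \eqref{eq:long},
\[\int S_j^2\,d\nu\ll\rho_j^{-2}\,2^j\big(\rho_j^{\kappa+1}+2^j\rho_j^{2\kappa}\big)\ll m_j+m_j^2.\]
For $i\le j-2$, estimate \eqref{eq:long} gives $\int S_iS_j\,d\nu\ll m_im_j$.

In case (2) let $S_j=\sum_{n\in I_j}\one_{B_Y(\rho_j)}\circ u_n$, which has integral $m_j\asymp2^j\rho_j^\kappa$. We have $j/\rho_j\ll2^j$. Summing \eqref{eq:integer} over dyadic ranges therefore gives
\[\int S_j^2\,d\nu\ll2^j\big(\rho_j^\kappa+(2^j+j/\rho_j)\rho_j^{2\kappa}\big)\ll m_j+m_j^2.\]
For $i\le j-2$, estimate \eqref{eq:integer} gives $\int S_iS_j\,d\nu\ll m_im_j$.

In both cases the conclusion follows from Lemmas~\ref{lem:BC} and~\ref{lem:zeroone}.
\end{proof}

We next prove Theorem~\ref{thm:cusp} for almost every initial point.

\begin{proposition}\label{prop:ae}
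Let $D\colon[0,\infty)\to(0,\infty)$ be nondecreasing. For $\nu$--almost every $(X,\lambda)\in\PM$, the set $\{t\ge0\mid h(X_t)>D(t)\}$ is unbounded if and only if $\int_0^\infty D(t)^{-2}\,dt=\infty$.
\end{proposition}
\begin{proof}
Suppose the integral converges, so that $D(n)\to\infty$. Let $A_n$ be the event that $h(X_t)>D(n)$ for some $t\in[n,n+1]$, and put $\epsilon=e^{-D(n)}$. By \eqref{eq:collar} and \eqref{eq:cos}, a curve of length less than $\epsilon$ on $X_t$ has length less than $2\epsilon$ on $X_{t'}$ whenever $\abs{t'-t}\le\epsilon D(n)$. All these times lie in $[n-1,n+2]$. For large $n$, Lemma~\ref{lem:measures} gives
\[\epsilon D(n)\,\nu(A_n)\le3\,\nu\{\sys<2\epsilon\}\ll\epsilon/D(n).\]
Thus $\nu(A_n)\ll D(n)^{-2}$, which is summable.

For the converse, consider the sectors
\[\Omega_\rho=\{(x,y)\mid x^2+y^2\le\rho^2,\ 1\le-x/y\le2\}\qquad(0<\rho\le1/2).\]
Let $\xi=(X,\lambda)$, and suppose $a_{-j}\xi$ has a large cylinder with holonomy $(x,y)\in\Omega_\rho$. For $t=-e^{2j}x/y$, the same cylinder has holonomy $(0,e^{-j}y)$ on $u_t\xi$. So for all large $j$, Lemma~\ref{lem:cylinder} gives
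\begin{equation}\label{eq:renorm}
a_{-j}\xi\in Z(\Omega_\rho)\quad\Longrightarrow\quad h(X_t)>\frac{e^j}{8\rho}\ \text{ for some }t\in[e^{2j},2e^{2j}].
\end{equation}
Put
\[\rho_j=\min\Big\{\frac12,\frac{e^j}{8D(2e^{2j})}\Big\},\qquad S_j=\one_{Z(\Omega_{\rho_j})}\circ a_{-j}.\]
Then $m_j=\int S_j\,d\nu\asymp\rho_j^2$. If the integral diverges, so does $\sum m_j$, by monotonicity of $D$. The set $Z(\Omega_{\rho_j})$ lies in the spherical set $Z_{\rho_j}$, which has comparable measure. Hence \eqref{eq:spherical} gives
\[\int S_iS_j\,d\nu\ll m_im_j+e^{-\sigma\abs{j-i}}\sqrt{m_im_j}\qquad\text{for all }i,j.\]
By Lemma~\ref{lem:BC} and \eqref{eq:renorm}, a set of positive measure hits the targets $\{h>D(t)\}$ in continuous time. By Lemma~\ref{lem:zeroone}, almost every point does.
\end{proof}

\subsection{Changing the initial surface}\label{sec:every}
Two earthquake paths with the same lamination need not make their excursions at the same times. We show that they nevertheless share all excursions that are deep compared with $\sqrt t$.

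\begin{lemma}\label{lem:transfer}
Let $\lambda\in\ML$ be maximal, let $\lambda'$ be a positive multiple of $\lambda$, and let $X,X'\in\T$. Write $X_t=E_{t\lambda}X$ and $X'_t=E_{t\lambda'}X'$. For every sufficiently large $K$ the following holds. If $t>0$, $D\ge K(1+\sqrt t)$ and $h(X_t)>D$, then $h(X'_{t'})>D/K$ for some $t'\in[0,Kt]$.
\end{lemma}
\begin{proof}
After rescaling time on the second path, we may assume $\lambda'=\lambda$. Let $Q=e^{2d_\T(X,X')}$, and let $[X,X']$ be the Teichm\"uller segment. Choose a simple closed curve $\gamma$ with $\ell_{X_t}(\gamma)<e^{-D}$, and put $\iota=i(\lambda,\gamma)>0$. By \eqref{eq:collar} and the bound $t\le D^2/K^2$,
\begin{equation}\label{eq:tiota}
t\iota\le\frac{\ell_X(\lambda)}{2K^2}\,D.
\end{equation}

Regard $\gamma$ as a deck transformation, and let $l$ be any leaf of the lift of $\lambda$ that crosses its axis. On a surface $W\in\T$, let $\theta_l$ be the crossing angle and let $\Delta$ be the distance between $l$ and $\gamma l$. These two geodesics are exchanged by a half turn about the midpoint of the axis segment between them. The sine rule then gives
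\begin{equation}\label{eq:b}
b_l(W):=\sinh(\Delta/2)=\sin\theta_l\,\sinh(\ell_W(\gamma)/2).
\end{equation}

\emph{Step 1: $b_l$ stays small.} Shearing at unit speed along a geodesic that separates $l$ from $\gamma l$ changes $\Delta$ at the rate $\pm\cos\alpha$, where $\alpha$ is the angle of that geodesic with the common perpendicular. The geodesic is disjoint from both leaves and meets the perpendicular within $\Delta/2$ of one of them. By the formula for the angle of parallelism, $\abs{\cos\alpha}\le\tanh(\Delta/2)$. So $\log b_l$ changes at rate at most $1/2$. The leaves separating $l$ from $\gamma l$ have total mass $\iota$, and the other leaves do not affect $\Delta$. Approximating the earthquake by finitely many shears, we obtain
\begin{equation}\label{eq:bflow}
b_l(E_{s\lambda}W)\le e^{\abs s\iota/2}\,b_l(W)\qquad(s\in\R).
\end{equation}
By \eqref{eq:b} we have $b_l(X_t)\le e^{-D}$. Hence $b_l(X)\le e^{-D+t\iota/2}$, which is at most $1$ for large $K$.

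The four endpoints of $l$ and $\gamma l$ make the hyperbolic plane into a quadrilateral. For $b_l\le1$ its conformal modulus is $\frac2\pi\log(1/b_l)+O(1)$. Each $W\in[X,X']$ is $Q$--quasiconformal to $X$, so $b_l(W)\ll_Qb_l(X)^{1/Q}$. Using \eqref{eq:bflow} again, we get $b_l(E_{s\lambda}W)\ll_Q\exp(-D/Q+3Qt\iota)$ for $0\le s\le4Qt$. By \eqref{eq:tiota} and $D\ge K$, for large $K$ this gives
\begin{equation}\label{eq:beta}
b_l(E_{s\lambda}W)\le\beta:=e^{-D/(2Q)}\qquad\text{for all }l,\ W\in[X,X'],\ 0\le s\le4Qt.
\end{equation}
We also take $K\ge4Q$ so large that $4\beta<e^{-D/K}$ and $4\beta<\sys(W)$ for all $W\in[X,X']$.

\emph{Step 2: the length of $\gamma$ changes quickly until it is small.} Consider any of the surfaces $E_{s\lambda}W$ in \eqref{eq:beta}, and let $\ell$ be the length of $\gamma$ on it. We claim that
\begin{equation}\label{eq:fast}
\ell>4\beta\quad\Longrightarrow\quad\abs{d\ell/ds}\ge\iota/2.
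\end{equation}
Indeed, \eqref{eq:b} gives $\sin\theta_l\le2\beta/\ell<1/2$, so $\abs{\cos\theta_l}>1/2$ for every $l$. By \eqref{eq:cos} it remains to show that all these cosines have the same sign.

Normalize $\gamma$ to be $z\mapsto e^\ell z$ on the upper half-plane. If $l$ has endpoints $-p<0<q$, put $\tau_l=\log(q/p)$. Then $\sin\theta_l=1/\cosh(\tau_l/2)$, and the sign of $\cos\theta_l$ is determined by that of $\tau_l$. Any other leaf $l'$ crossing the axis has a translate by a power of $\gamma$ that lies between $l$ and $\gamma l$. Hence $\abs{\tau_l-\tau_{l'}}\le\ell$. If both signs occurred, some leaf would have $\abs{\tau_l}\le\ell/2$, and then
\[b_l\ge\frac{\sinh(\ell/2)}{\cosh(\ell/4)}=2\sinh(\ell/4)\ge\ell/2>\beta.\]
This contradicts \eqref{eq:beta} and proves \eqref{eq:fast}.

\emph{Step 3: conclusion.} For $W=X$ the derivative $d\ell/ds$ is negative at $s=0$, by convexity and the inequality $\ell_{X_t}(\gamma)<\ell_X(\gamma)$. The derivative at $s=0$ is continuous in $W$, and by \eqref{eq:fast} it does not vanish on $[X,X']$. So it is also negative for $W=X'$.

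By \eqref{eq:cos}, $\ell_X(\gamma)\le e^{-D}+t\iota$. Since $e^{-D}\le\beta<\sys(X)/4$, this gives $\ell_X(\gamma)\le2t\iota$. A $Q$--quasiconformal map multiplies geodesic lengths by at most $Q$, so $\ell_{X'}(\gamma)\le2Qt\iota$. If $\ell_{X'_s}(\gamma)>4\beta$ held for all $s\in[0,4Qt]$, then by \eqref{eq:fast} this length would decrease at rate at least $\iota/2$ throughout and would reach $0$. Hence some $t'\le4Qt\le Kt$ satisfies $\ell_{X'_{t'}}(\gamma)\le4\beta<e^{-D/K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cusp}]
For $K\in\N$ define the nondecreasing functions
\[D_K^-(t)=D(t/K)/K,\qquad D_K^+(t)=K\max\{D(Kt),1+\sqrt t\}.\]
If $\int D^{-2}<\infty$, then $\int(D_K^-)^{-2}<\infty$. If $\int D^{-2}=\infty$, then $\int(D_K^+)^{-2}=\infty$, because this integral diverges together with $\sum_j\min\{2^jD(K2^j)^{-2},1\}$.

By Fubini's theorem, for almost every $\lambda\in\ML$ there is $X^*\in\T$ such that the pair $(X^*,\lambda/\ell_{X^*}(\lambda))$ satisfies Proposition~\ref{prop:ae} for all the functions $D_K^\pm$. We may assume $\lambda$ is maximal. Denote the path of this pair by $X_t^*$. Given any $X\in\T$, choose $K\in\N$ so that Lemma~\ref{lem:transfer} holds for the paths $X_t$ and $X_t^*$ in both orders.

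In case (1), monotonicity and convergence imply $D(t)/\sqrt t\to\infty$. Suppose $h(X_t)>D(t)$ for an unbounded set of $t$. For each large such $t$ the lemma provides $t'\le Kt$ with
\[h(X^*_{t'})>D(t)/K\ge D_K^-(t').\]
These depths tend to infinity, so the times $t'$ are unbounded. This contradicts the choice of $X^*$.

In case (2), we have $h(X_t^*)>D_K^+(t)$ for an unbounded set of $t$. For each such $t$ the lemma provides $t'\le Kt$ with
\[h(X_{t'})>\max\{D(Kt),1+\sqrt t\}\ge D(t').\]
Again the depths tend to infinity, so the times $t'$ are unbounded.
\end{proof}

\section{Logarithm Laws}\label{sec:loglaws}

\begin{proof}[Proof of Theorem~\ref{thm:loglaw}]
Throughout, $\eta$ runs over the rational numbers in $(0,1)$.

(1) Theorem~\ref{thm:cusp} with $D(t)=(1+t)^{1/2+\eta}$ shows that the limit superior is at most $1/2$.

For the lower bound, apply Birkhoff's theorem to $a_{-1}$ and the sets $Z(\Omega_\rho)$ with $\rho$ rational. Almost every $\xi$ has the following property: for all such $\rho$, all $\eta$ and all sufficiently large $J$, some integer $j\in[(1-\eta)J,J]$ satisfies $a_{-j}\xi\in Z(\Omega_\rho)$. For almost every $\lambda$ there is $X^*$ such that $\xi=(X^*,\lambda/\ell_{X^*}(\lambda))$ has this property.

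Given $X$, take $K$ from Lemma~\ref{lem:transfer} for the paths $X^*_t$ and $X_t$, and fix a rational $\rho\le1/(24K)$. For large $T$ put $J=\frac12\log(T/(2K))$ and choose $j$ as above. By \eqref{eq:renorm}, some $0<t\le2e^{2j}$ satisfies
\[h(X_t^*)>3Ke^j\ge K(1+\sqrt t).\]
The lemma gives $t'\le2Ke^{2j}\le T$ with $h(X_{t'})>e^j\ge(T/(2K))^{(1-\eta)/2}$. So the limit inferior is at least $1/2$.

(2) Theorem~\ref{thm:discrete} with $D(t)=(1+\eta)\log(2+t)$ shows that the limit superior is at most $1$.

For the lower bound take $N=2^k$ and $D=(1-\eta)\log N$. If $h(X_n)\le D$ for all $1\le n\le N$, then the average in Theorem~\ref{thm:mean} vanishes at $(X,\lambda)$. By that theorem, the set of such points has measure
\[\ll k^2\big(2^{-\sigma k}+2^{-\eta k}\big).\]
This is summable in $k$. So almost surely $\max_{n\le2^k}h(X_n)>(1-\eta)\log2^k$ for all large $k$. The maximum is nondecreasing in $N$, and therefore the limit inferior is at least $1$.

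(3) Apply Theorem~\ref{thm:balls} with $r(t)=(1+t)^{-\alpha}$ for rational $\alpha>0$. The integral diverges exactly when $\alpha\le1/(6g-7)$, and the series diverges exactly when $\alpha\le1/(6g-6)$.
\end{proof}

\end{document}
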